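\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\FR}{\mathsf{FR}}
\newcommand{\Thr}{\mathsf{TH}}
\newcommand{\Rew}{\operatorname{Rew}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Optimal Rental Mechanisms with\\
Stagewise Individual Rationality: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the rental games of Berzack, Oshman and Talgam-Cohen, in which
one asset is leased to a sequence of privately informed agents who never
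accept a temporary loss. Their main result identifies optimal mechanisms:
fixed daily rates for welfare, revenue and their positive combinations,
and a single first-day payment for objectives such as consumer surplus.
The existing proofs either locate and repair violations of monotonicity,
or rearrange bids by randomized measure-preserving maps.

We give a short, self-contained proof that needs neither device. Starting
from an arbitrary auction, we identify one feature of its allocation rule
that bounds its payments, and re-optimize the allocation subject to that
feature. The result is automatically monotone and at least as good. The
proof covers all four classes of objectives and needs no finite-menu
assumption.
\end{abstract}

\section{Introduction}\label{sec:intro}

Whoever leases out an apartment or a machine must weigh today's customer
against those who may come later. Berzack, Oshman and
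Talgam-Cohen~\cite{BOT25} model this decision as a \emph{rental game} and
find optimal mechanisms for it. The purpose of this paper is to prove
their result more simply.

\paragraph{The rental game.}
One agent appears on each of $n$ days, holding a private value for a day
of use. If the asset is free, the designer may lease it to this agent for
any number of the remaining days, with a payment specified for each day.
The lease cannot be revoked, and agents who appear while it runs are lost.

\paragraph{Stagewise individual rationality (IR).}
Agents insist that their cumulative utility be nonnegative after every
day. A large early payment therefore keeps low-value agents away from an
offer they would otherwise prefer. This is the source of the difficulty:
truthful auctions need not be monotone, so Myerson's
characterization~\cite{Mye81} is unavailable.

\begin{example}[Adapted from {\cite[Example 1.1]{BOT25}}]\label{ex}
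Let values lie in $(3,5)$. Offer three days at $3$ per day, or two days for
a single payment of $4$ on the first day. Everyone prefers the second
offer, since $2v-4>3v-9$. Agents with $v<4$ cannot afford it, so they end
up with the longer lease.
\end{example}

\subsection{Our Results}

The designer earns $g(v,p)$ on a day when an agent of value $v$ holds the
asset and pays $p$. We divide the four reward classes of~\cite{BOT25} into
two groups.
\begin{itemize}
\item \emph{Revenue-aligned} reward (the name is from~\cite{BOT26}):
$g(v,p)=\omega(v)+\beta p$, with $\omega$ nondecreasing and $\beta\ge0$.
This includes welfare-like reward ($\beta=0$), revenue-like reward
($\omega=0$) and positive tradeoff ($\omega(v)=\alpha v$).
\item \emph{Negative tradeoff} reward: $g(v,p)=\alpha v-\beta p$, with
$\alpha,\beta>0$. Consumer surplus is the case $\alpha=\beta=1$. We do not
need the assumption $\alpha\ge\beta$ made in~\cite{BOT25}.
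\end{itemize}
The negotiation with one agent is called a \emph{stagewise auction with
seller cost} (SWAC). The following is the main result of~\cite{BOT25}
(their Table~1, culminating in their Theorems~6.3 and~6.7), without its
finite-menu restrictions. The terms are defined in
Sections~\ref{sec:model}--\ref{sec:properties} and~\ref{sec:optimal}.

\begin{theorem}\label{thm:main}
The following hold, where statements about SWACs allow any cost function.
\begin{enumerate}
\item For revenue-aligned reward, every optimal SWAC is reward-monotone
and weakly allocation-monotone. It is allocation-monotone if $\beta>0$ or
$\omega$ is strictly increasing. The fixed-rate auction that maximizes
ironed virtual value net of cost is optimal among all SWACs. Running it at
each horizon with the over-time cost is an optimal rental mechanism, for
any sequence of distributions.
\item For negative tradeoff reward, every optimal SWAC is
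allocation-monotone, and some threshold auction is optimal. With i.i.d.\
agents, an optimal rental mechanism offers one day for free or all
remaining days for one first-day payment. That payment is the cutoff of
an ironed, horizon-specific virtual value.
\item For consumer surplus, an optimal SWAC need not be reward-monotone,
and fixed-rate payments can be strictly suboptimal.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Revenue-aligned} & \textbf{Negative tradeoff}\\ \hline
What bounds the payments & Running maximum & Intervals of constancy\\
 & (Proposition~\ref{prop:utility}) & (Proposition~\ref{prop:payment})\\ \hline
How we re-optimize & Best length up to that maximum & Best length per interval\\
 & (Lemma~\ref{lem:fr}) & (Lemma~\ref{lem:th})\\ \hline
Optimal mechanism & Theorem~\ref{thm:fr} & Theorem~\ref{thm:th}\\ \hline
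\end{tabular}
\caption{The two halves of the proof. The first row names a feature of the
allocation rule.}
\end{table}

\paragraph{Paper organization.}
Sections~\ref{sec:model} and~\ref{sec:reduction} give the model and reduce
it to SWACs. Section~\ref{sec:properties} proves four elementary facts, and
Section~\ref{sec:mono} contains the two main lemmas.
Section~\ref{sec:optimal} completes parts~1 and~2 of
Theorem~\ref{thm:main}, and Section~\ref{sec:gap} proves part~3.
Sections~\ref{sec:techniques} and~\ref{sec:future} discuss the method.

\subsection{Related Work}

\paragraph{Rental games.}
The model, the reduction, both mechanisms, the horizon-specific virtual
value and the instance in Section~\ref{sec:gap} are due to~\cite{BOT25}.
Our Proposition~\ref{prop:payment} merges the ideas of their
Propositions~4.3 and~5.5. The same authors later generalized their results
to many buyers and other constraints~\cite{BOT26}, using randomized
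measure-preserving relabelings of bids followed by a redesign of payments.
We therefore claim no priority for going beyond finite menus, and we do
not reprove their multi-buyer results. Leasing for one day or until the
end also appears, with observable values, in the work of Abels, Pitschmann
and Schmand~\cite{APS23}.

\paragraph{One-sided incentive constraints.}
That a revenue maximizer gains nothing when agents cannot overbid goes
back to Moore~\cite{Moo84}. Yang~\cite{Yan21} proves a general
single-agent version, using a perturbation argument for finitely many
types. Yoon~\cite{Yoo26} treats discrete multi-bidder auctions by linear
programming duality. Closest to our revenue-aligned argument are Kr\"ahmer
and Strausz~\cite{KS25}, who bound the agent's rent by the monotone
envelope of the allocation and use the bound to study optimal contracts.
Proposition~\ref{prop:utility} is their bound, and Lemma~\ref{lem:fr} is a
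pointwise version of this known sufficiency phenomenon.

\paragraph{Classical tools.}
Proposition~\ref{prop:argmax} is a case of Topkis's monotone comparative
statics~\cite{Top78}. Lemma~\ref{lem:iron} is Myerson's
ironing~\cite{Mye81}, in the form used by Hartline and
Roughgarden~\cite{HR08}. We include proofs of these results and of the
rent bound.

\section{The Model}\label{sec:model}

\paragraph{Valuations.}
A valuation distribution $\D$ has cdf $F$ and a positive density $f$ on an
interval. The endpoints have probability zero, so we take the interval to
be $\V=(a,b)$, with $0\le a<b\le\infty$. So that expected rewards are
finite, we assume that $\omega(v)$ and $\beta v$ are integrable.

\paragraph{Stagewise auctions.}
A setting $(n,\D,g,c)$ includes a cost function
$c:\{0,\dots,n\}\to\mathbb R$ with $c(0)=0$. An \emph{agreement} is a list
$(p_1,\dots,p_x)$ of nonnegative payments, of \emph{length} $x\le n$.
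Agent $v$ can \emph{afford} it if $p_1+\dots+p_i\le iv$ for all $i\le x$,
and its utility to her is $xv-\sum_ip_i$.

A \emph{SWAC} is a menu of agreements, including the empty one, together
with a measurable choice for each $v$ of a best affordable agreement. We
write $X(v)$ for the length of this agreement, $P(v)$ for its total
payment, and $u(v)=vX(v)-P(v)\ge0$. The \emph{net reward} is
\[
\Rew(v)=\sum_{i\le X(v)}g(v,p_i)-c(X(v)),
\]
and a SWAC is \emph{optimal} if it maximizes $\E[\Rew(v)]$. It is
\emph{fixed-rate} if within each agreement all payments are equal.

These are the auctions of~\cite[Section~2]{BOT25}, with bids identified
with the agreements they select. A deterministic negotiation over several
rounds is also such a menu. Labeling the choice of $v$ by the bid $v$
makes any SWAC truthful. Our upper bounds hold under any tie-breaking, and
our constructions have ties at only finitely many valuations, so the
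seller-favorable tie-breaking of~\cite{BOT25} is covered.

\begin{definition}
A SWAC is \emph{reward-monotone} (\emph{allocation-monotone}) if $\Rew$
(respectively $X$) is nondecreasing on a set of probability one. It is
\emph{weakly allocation-monotone} if, on such a set, $w<v$ and $X(w)>X(v)$
imply $\Rew(w)=\Rew(v)$.
\end{definition}

\paragraph{Rental mechanisms.}
The \emph{horizon} is the number of days left. The agent at horizon $h$
has value drawn from $\D_h$, independently of the others. Whenever the
asset is free, a rental mechanism runs an $h$-unit SWAC, which may depend
on the history and on public coins tossed beforehand. Its reward is the
sum of $g(v,p)$ over the days on which the asset is leased.

\section{From Rental Games to Stagewise Auctions}\label{sec:reduction}

Set $R_0=0$. Given $R_0,\dots,R_{h-1}$, define the \emph{over-time cost}
$c_h$ and the number $R_h$ by
\[
c_h(x)=R_{h-1}-R_{h-\max\{x,1\}},\qquad R_h=R_{h-1}+\sup\E[\Rew(v)],
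\]
where the supremum is over SWACs for $(h,\D_h,g,c_h)$.

\begin{theorem}\label{thm:reduction}
Starting with a free asset at horizon $h$, no rental mechanism earns more
than $R_h$ in expectation. Running an optimal SWAC for $(j,\D_j,g,c_j)$ at
each horizon $j$ earns $R_h$.
\end{theorem}
\begin{proof}
Use induction on $h$, and condition on the history and the current SWAC.
The asset is next free at horizon $h-\max\{X(v),1\}$. By independence and
induction, the conditional expected reward from then on is at most
$R_{h-1}-c_h(X(v))$. The expected total is thus at most
$\E[\Rew(v)]+R_{h-1}\le R_h$. Both bounds are tight when all the auctions
are optimal.
\end{proof}

\section{Four Properties of Stagewise Auctions}\label{sec:properties}

Let $Z:\V\to\{0,\dots,n\}$ be nondecreasing. Its \emph{thresholds} are
$t_k=\inf\{v:Z(v)\ge k\}$ for $1\le k\le\max Z$, so that
\begin{equation}\label{eq:layers}
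\int_a^vZ=\sum_{k=1}^{Z(v)}(v-t_k).
\end{equation}
We use two menus, each with one agreement for every length $k$ in the
range of $Z$.
\begin{itemize}
\item The \emph{fixed-rate auction} $\FR(Z)$ charges $t_1+\dots+t_k$ in $k$
equal payments.
\item The \emph{threshold auction} $\Thr(Z)$ charges nothing for the length
$\min Z$. For any other $k$ it charges $t_k$ on the first day and nothing
afterwards.
\end{itemize}

\begin{proposition}\label{prop:implement}
In both auctions, an agent $v$ who is not at a threshold chooses length
$Z(v)$. In $\FR(Z)$ her utility is $\int_a^vZ$. In $\Thr(Z)$ she pays
$\sup(\{0\}\cup\{w:Z(w)<Z(v)\})$.
\end{proposition}
\begin{proof}
We have $t_k<v$ for $k\le Z(v)$ and $t_k>v$ for $k>Z(v)$, so she can afford
length $Z(v)$ in both. In $\FR(Z)$, length $k$ gives utility
$\sum_{j\le k}(v-t_j)$, which is uniquely maximized at $k=Z(v)$, with
value~\eqref{eq:layers}. In $\Thr(Z)$ she cannot afford a longer
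agreement. Her own gives more than $(Z(v)-1)v$, so it beats every shorter
one. The payment formula restates the definition.
\end{proof}

The next fact supplies the monotonicity in all our constructions.

\begin{proposition}\label{prop:argmax}
Let $s:\V\to\mathbb R$ and $Y:\V\to\{0,\dots,n\}$ be nondecreasing. Let
$B(v)$ be the set of maximizers of $xs(v)-c(x)$ over
$x\in\{0,\dots,Y(v)\}$. If $w<v$, $x\in B(w)$, $y\in B(v)$ and $x>y$, then
$s(w)=s(v)$ and $y\in B(w)$. In particular, $\min B(v)$ is nondecreasing.
\end{proposition}
\begin{proof}
Since $y<x\le Y(w)\le Y(v)$, both lengths are allowed at both points.
Hence
\[
(x-y)s(w)\ge c(x)-c(y)\ge(x-y)s(v)\ge(x-y)s(w),
\]
and equality holds throughout.
\end{proof}

The last two facts hold for every SWAC, monotone or not. They are all that
the main lemmas use about its incentives.

\begin{proposition}\label{prop:utility}
Let $Y(v)=\max_{w\le v}X(w)$. Then $u(v)\ge\int_a^vY$.
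\end{proposition}
\begin{proof}
An agent can afford whatever a lower agent can, so
\begin{equation}\label{eq:down}
u(v)\ge u(w)+(v-w)X(w)\qquad\text{for all }w\le v.
\end{equation}
Fix $v$ and $\varepsilon>0$. Let $K=Y(v)$, which we may assume is
positive, and let $t_k$ be the thresholds of $Y$. For each $k\le K$ pick
$w_k\le v$ with $X(w_k)\ge k$ and $w_k<t_k+\varepsilon$. Replacing $w_k$
by $\min_{j\ge k}w_j$, we may assume $w_1\le\dots\le w_K\le w_{K+1}:=v$.
Summing~\eqref{eq:down} along this chain and using $u(w_1)\ge0$ gives
\[
u(v)\ge\sum_{k=1}^Kk(w_{k+1}-w_k)=\sum_{k=1}^K(v-w_k)
\ge\int_a^vY-n\varepsilon.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:payment}
If $w<v$ and $X(w)\ne X(v)$, then $P(v)\ge w$.
\end{proposition}
\begin{proof}
Suppose $P(v)<w$. Then each of the two agents can afford the other's
agreement. With $d=X(v)-X(w)$, their choices give
$dw\le P(v)-P(w)\le dv$. As $w<v$, the nonzero integer $d$ is positive.
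Thus $P(v)\ge dw\ge w$, a contradiction.
\end{proof}

\section{Monotonicity and the Form of Payments}\label{sec:mono}

\subsection{Revenue-Aligned Reward: Fixed-Rate W.L.O.G.}

By Proposition~\ref{prop:utility}, the designer already concedes the
utility needed to implement $Y$. She may as well give each agent the most
profitable length not exceeding $Y(v)$.

\begin{lemma}\label{lem:fr}
Let $g(v,p)=\omega(v)+\beta p$ be revenue-aligned and let $\A$ be a SWAC.
\begin{enumerate}
\item Some $\FR(Z)$ earns at least the net reward of $\A$ from almost
every agent.
\item If $\A$ is optimal, it is reward-monotone and weakly
allocation-monotone. If moreover $\beta>0$ or $\omega$ is strictly
increasing, it is allocation-monotone.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $s(v)=\omega(v)+\beta v$ and $Y(v)=\max_{w\le v}X(w)$. Let
\[
M(v)=\max_{0\le x\le Y(v)}\{xs(v)-c(x)\},
\]
and let $Z(v)$ be the smallest maximizer. Then $Z\le Y$, and $Z$ is
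nondecreasing by Proposition~\ref{prop:argmax}. Since $X\le Y$,
Proposition~\ref{prop:utility} gives
\begin{equation}\label{eq:fr}
\Rew(v)=X(v)s(v)-c(X(v))-\beta u(v)
\le M(v)-\beta\int_a^vY\le M(v)-\beta\int_a^vZ.
\end{equation}
By Proposition~\ref{prop:implement}, the right side is the net reward of
$\FR(Z)$ away from its thresholds. This proves part~1.

If $\A$ is optimal, then~\eqref{eq:fr} is tight almost everywhere. In
particular $X(v)$ attains $M(v)$ almost everywhere. For $w<v$ we have
$Z(w)\le Y(v)$, so
\[
M(v)\ge Z(w)s(v)-c(Z(w))\ge M(w)+\beta(v-w)Z(w).
\]
Summing over ever finer partitions of $[w,v]$ yields
$M(v)-M(w)\ge\beta\int_w^vZ$. So the right side of~\eqref{eq:fr} is
nondecreasing, and $\A$ is reward-monotone.

If $\beta>0$, tightness forces $Y=Z$ almost everywhere. Also
$Z\le X\le Y$ almost everywhere, since $Z$ is the smallest maximizer. Thus
$\A$ has almost everywhere the monotone allocation $Z$, and also the total
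payments of $\FR(Z)$.

If $\beta=0$, take points $w<v$ at which~\eqref{eq:fr} is tight, and
suppose $X(w)>X(v)$. Proposition~\ref{prop:argmax} gives
$\omega(w)=\omega(v)$ and $M(w)=M(v)$. So $\Rew(w)=\Rew(v)$, and no such
pair exists if $\omega$ is strictly increasing.%
\footnote{A side clause of~\cite[Lemma~5.1(3)]{BOT25} draws the same
conclusion from a strictly increasing \emph{cost}. We omit it because it
is false as stated. With $\omega(v)=\min\{v,1\}$ and $c(x)=x$, every SWAC
on $(3,5)$ is optimal, including Example~\ref{ex}.}
\end{proof}

\subsection{Negative Tradeoff Reward: Threshold Payments W.L.O.G.}

By Proposition~\ref{prop:payment}, the designer already bears the payments
needed to separate the intervals on which $X$ is constant. She may as well
give each interval its most profitable length.

\begin{lemma}\label{lem:th}
Let $g(v,p)=\alpha v-\beta p$ and let $\A$ be a SWAC.
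\begin{enumerate}
\item Some $\Thr(Z)$ has at least the expected net reward of $\A$, where
each $Z(v)$ is the smallest maximizer of $\alpha mx-c(x)$ over
$x\in\{0,\dots,n\}$, for some $m=m(v)>0$.
\item If $\A$ is optimal, it is allocation-monotone.
\item Some threshold auction is optimal.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition $\V$ into \emph{blocks}, the maximal intervals on which $X$ is
constant. A block may be a single point. Let $m(v)$ be the conditional
mean of $\D$ on the block of $v$, with $m(v)=v$ on single points. Since
$m(v)$ lies in the block of $v$, the function $m$ is positive and
nondecreasing, and takes different values on different blocks.

Let $Z(v)$ be the smallest maximizer of $\alpha m(v)x-c(x)$. It is
constant on blocks, and nondecreasing by Proposition~\ref{prop:argmax}
with $Y\equiv n$. Averaging within each of the countably many blocks of
positive length,
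\begin{equation}\label{eq:th}
\E[\alpha vX-c(X)]=\E[\alpha mX-c(X)]
\le\E[\alpha mZ-c(Z)]=\E[\alpha vZ-c(Z)].
\end{equation}
It remains to compare payments. If $Z(w)<Z(v)$, then $w$ lies in an
earlier block than $v$, so some $w'\in[w,v)$ has $X(w')\ne X(v)$.
Proposition~\ref{prop:payment} gives $P(v)\ge w'\ge w$. By
Proposition~\ref{prop:implement}, almost every agent therefore pays at
most $P(v)$ in $\Thr(Z)$. This proves part~1.

If $\A$ is optimal, then~\eqref{eq:th} is tight, so $X(v)$ maximizes
$\alpha m(v)x-c(x)$ for almost every $v$. If two such points $w<v$ had
$X(w)>X(v)$, Proposition~\ref{prop:argmax} would give $m(w)=m(v)$. They
would then share a block, which is impossible. This proves part~2.

For part~3, consider the menus offering each length $k$ for a first-day
payment $q_k$, where $0\le q_1\le\dots\le q_n\le\infty$. An agent
$v\notin\{q_1,\dots,q_n\}$ takes the longest agreement she can afford. By
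dominated convergence the expected net reward is continuous in $q$, so it
attains its maximum on this compact set. These menus reproduce the outcome
of every threshold auction almost everywhere. By part~1 the best of them
is optimal, and so is some threshold auction.
\end{proof}

\paragraph{Finite menus.}
Some statements in~\cite{BOT25} concern auctions that are optimal among
\emph{finite-menu} SWACs, whose outcome is constant on each of finitely
many intervals of positive length. Both $\FR(Z)$ and $\Thr(Z)$ have this
form once each threshold is assigned to the interval on its right. By the
two lemmas, a finite-menu optimum is therefore a global optimum, and the
conclusions above apply to it. For such an auction, an allocation that is
monotone almost everywhere is monotone everywhere.

\section{Deriving the Optimal Rental Mechanisms}\label{sec:optimal}

Let $\varphi(v)=v-(1-F(v))/f(v)$. If $v$ has finite mean, then
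$\int_t^b(1-F)=\E[(v-t)\ind{v>t}]$, and hence
\begin{equation}\label{eq:virtual}
\E[\varphi(v)\ind{v>t}]=t\Pr[v>t]\qquad\text{for }t\in[a,b],
\end{equation}
with both sides read as $0$ when $t=\infty$.

For an integrable function $\theta$ on $\V$, let
$H(q)=\int_0^q\theta(F^{-1}(r))\,dr$, and let $\Psi$ be the greatest convex
minorant of $H$ on $[0,1]$. As for any continuous $H$, the minorant is
continuous, agrees with $H$ at $0$ and $1$, and is affine near every point
where $\Psi<H$. The \emph{ironing} of $\theta$ is the nondecreasing
function $\bar\theta(v)=\Psi'(F(v))$, where $\Psi'$ is the right
derivative.

\begin{lemma}\label{lem:iron}
Let $Z^*(v)$ be the smallest maximizer of $x\bar\theta(v)-c(x)$ over
$\{0,\dots,n\}$. Then $Z^*$ is nondecreasing and maximizes
$\E[\theta Z-c(Z)]$ among nondecreasing $Z$.
\end{lemma}
\begin{proof}
Monotonicity follows from Proposition~\ref{prop:argmax}. A nondecreasing
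$Z$ with thresholds $t_k$ equals $\sum_k\ind{v>t_k}$ almost everywhere, so
\[
\E[(\bar\theta-\theta)Z]=\sum_k\bigl(H(F(t_k))-\Psi(F(t_k))\bigr)\ge0.
\]
For $Z=Z^*$ every term vanishes. Otherwise some $t_k$ would lie in $(a,b)$
and $\bar\theta$, hence $Z^*$, would be constant near it, contrary to the
definition of a threshold. Therefore
\[
\E[\theta Z-c(Z)]\le\E[\bar\theta Z-c(Z)]
\le\E[\bar\theta Z^*-c(Z^*)]=\E[\theta Z^*-c(Z^*)].\qedhere
\]
\end{proof}

\subsection{The Fixed-Rate Mechanism}

\begin{theorem}\label{thm:fr}
Let $g$ be revenue-aligned, let $\theta(v)=g(v,\varphi(v))$, and let $Z^*$
be as in Lemma~\ref{lem:iron}. Then $\FR(Z^*)$ is optimal among all SWACs.
Using this auction for $(h,\D_h,g,c_h)$ at each horizon $h$ is an optimal
rental mechanism.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fr} it suffices to compare the auctions $\FR(Z)$. In
$\FR(Z)$ almost every agent pays $\sum_kt_k\ind{v>t_k}$, so
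by~\eqref{eq:virtual} the expected net reward is $\E[\theta Z-c(Z)]$.
Apply Lemma~\ref{lem:iron}, and then Theorem~\ref{thm:reduction}.
\end{proof}

At horizon $h$, the thresholds are found by inverting $\bar\theta$ at the
breakpoints of the upper envelope of the $h+1$ lines
$z\mapsto xz+R_{h-\max\{x,1\}}$. The mechanism is thus computed with
polynomially many arithmetic operations, inversions of ironed virtual
values, and expectations over intervals.

\subsection{The Threshold Mechanism}

Now let $g(v,p)=\alpha v-\beta p$, and let the agents be i.i.d.\ with mean
$\mu$. At horizon $h\ge2$, the \emph{one-or-all auction} with price $t$
offers one day for free, or all $h$ days for a first-day payment of $t$.
Agents below $t$ take the first offer and agents above $t$ take the
second. Followed by optimal play, it earns
\begin{equation}\label{eq:G}
G_h(t)=\alpha\mu+\E\bigl[(\alpha(h-1)v-\beta t)\ind{v>t}\bigr]
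+F(t)R_{h-1}.
\end{equation}
We use the same formula to define $G_1$.

\begin{theorem}\label{thm:th}
At horizon $1$ it is optimal to give the day away, and $R_1=\alpha\mu$.
For $h\ge2$ let
\[
\theta_h(v)=g\Bigl(v,\frac{\varphi(v)}{h-1}\Bigr),\qquad
\tau_h=\sup\Bigl(\{a\}\cup
\Bigl\{v:\bar\theta_h(v)\le\frac{R_{h-1}}{h-1}\Bigr\}\Bigr).
\]
The one-or-all auction with price $\tau_h$ is optimal among all SWACs for
$(h,\D,g,c_h)$, and $R_h=G_h(\tau_h)$. These auctions form an optimal
rental mechanism.
\end{theorem}
\begin{proof}
Horizon $1$ is clear. For $h\ge2$ and $t\in[a,b]$,
identity~\eqref{eq:virtual} turns~\eqref{eq:G} into
\[
G_h(t)=\alpha\mu+R_{h-1}
+(h-1)\,\E\Bigl[\Bigl(\theta_h(v)-\frac{R_{h-1}}{h-1}\Bigr)\ind{v>t}\Bigr].
\]
Lemma~\ref{lem:iron}, for a single unit of cost $R_{h-1}/(h-1)$, shows
that $\tau_h$ maximizes $G_h$ on $[a,b]$. In view of
Theorem~\ref{thm:reduction}, it suffices to prove by induction on $h$ that
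\[
R_h=\max_{t\in[a,b]}G_h(t)\qquad\text{and}\qquad
R_0,\dots,R_h\text{ is a convex sequence.}
\]
For $h=1$ the maximum is $G_1(b)=\alpha\mu$, so both claims hold. Let
$h\ge2$. Giving away one day shows that $R_j\ge R_{j-1}+\alpha\mu$ for all
$j\ge1$.

By Lemma~\ref{lem:th}, any SWAC is matched by some $\Thr(Z)$ in which each
$Z(v)$ is the smallest maximizer of $\alpha mx+R_{h-\max\{x,1\}}$ for some
$m>0$. This function is smaller at $0$ than at $1$, and by induction it is
convex on $\{1,\dots,h\}$. Hence $Z(v)\in\{1,h\}$. So $\Thr(Z)$ has the
outcome of a one-or-all auction, whose price lies in $[a,b]$ unless
$Z\equiv h$. In that remaining case it earns
$h\alpha\mu\le\alpha\mu+R_{h-1}=G_h(b)$. This proves the first claim.

For fixed $t$, formula~\eqref{eq:G} writes $G_j(t)$ as an affine function
of $j$ plus a nonnegative multiple of $R_{j-1}$. By induction it is convex
in $j\in\{1,\dots,h\}$. A maximum of convex functions is convex, so
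$R_1,\dots,R_h$ is convex. Finally, $R_2-R_1\ge\alpha\mu=R_1-R_0$, which
extends convexity to $R_0$.
\end{proof}

\section{The Gap Between Variable and Fixed-Rate Pricing}\label{sec:gap}

\begin{proposition}\label{prop:gap}
Let $g(v,p)=v-p$, with values i.i.d.\ uniform on $(0,1)$. At horizon $4$
there is an optimal SWAC that is not reward-monotone, and no fixed-rate
SWAC is optimal. The best fixed-rate rental mechanism earns $h/2$ over $h$
days, whereas $R_h/h\to1$.
\end{proposition}
\begin{proof}
Here $G_h(t)=\frac12+\frac{h-1}2(1-t^2)-t(1-t)+tR_{h-1}$. When
$R_{h-1}=\frac{h-1}2$, this equals $\frac h2+\frac{h-3}2t(1-t)$. So
$R_h=h/2$ for $h\le3$. At horizon $4$ the price $\frac12$ is optimal, with
expected net reward $R_4-R_3=\frac58$. The net reward is $v$ below
$\frac12$ and $4v-2$ above it, so this auction is not reward-monotone.

In a fixed-rate SWAC, an unaffordable agreement has negative utility.
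Hence~\eqref{eq:down} holds for $w>v$ as well. Together with
$0\le u(v)\le hv$, this makes $X$ nondecreasing and $u(v)=\int_0^vX$.
Chebyshev's integral inequality gives
$\E[u]=\E[(1-v)X]\le\E[X]/2$. At horizon $4$ we have
$c_4(x)\ge(x-1)/2$, so the expected net reward is at most
$\frac12<\frac58$. The bound $\E[u]\le\E[X]/2$ also shows, by induction on
$h$, that fixed-rate rental mechanisms earn at most $h/2$. Giving away
single days attains this.

Finally, $R_h\le h$. Let $L=\liminf R_h/h$. For any $t\in(0,1)$, the bound
$R_h\ge G_h(t)$ gives $L\ge\frac12(1-t^2)+tL$, that is,
$L\ge\frac{1+t}2$. Hence $R_h/h\to1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Part~1 is
Lemma~\ref{lem:fr} with Theorem~\ref{thm:fr}, part~2 is Lemma~\ref{lem:th}
with Theorem~\ref{thm:th}, and part~3 is Proposition~\ref{prop:gap}.

\section{Summary of the Techniques}\label{sec:techniques}

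\paragraph{Re-optimizing the allocation.}
The proof in~\cite{BOT25} edits a given menu and follows each agent to her
new bid, with separate arguments for revenue, for finite menus and for
consumer surplus. The proof in~\cite{BOT26} preserves the distribution of
allocations, which protects the other buyers but requires randomized
relabelings. With one buyer that distribution need not be preserved. We
define the new allocation by a single maximization and compare it with the
old one in~\eqref{eq:fr} or~\eqref{eq:th}. The monotonicity of every
optimal auction is then the equality case of the same comparison.

\paragraph{Convexity in the horizon.}
To obtain the one-or-all form, \cite{BOT25} shows that $R_h/h$ is
nondecreasing by stretching an auction to a longer horizon, and separately
bounds the reward of auctions with many thresholds. Here $R_h$ is convex
because it is a maximum of convex functions. This excludes intermediate
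lengths directly, and virtual values are needed only to locate one price.

\section{Future Directions}\label{sec:future}

For negative tradeoff with non-identical distributions,
Lemma~\ref{lem:th} and Theorem~\ref{thm:reduction} reduce horizon $h$ to
an optimization over $h$ thresholds. We do not obtain a virtual-value
formula for them. It would also be interesting to find an equally short
argument for several buyers, where the allocations of different buyers
cannot be re-optimized separately.

\end{document}
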